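\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Q{\theta_{\mathrm{mx}}}
\def\A{\mathsf A}
\def\Id{\mathbf I}
\def\tr{\mathop{\rm tr}}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{Structured Matrix Estimation and Completion\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded $n\times m$ matrix $\theta^*=XBZ^T$ is observed with noise on a
random fraction $p$ of its entries. Here $B$ is $k_n\times k_m$, and each row of
$X$ and $Z$ has at most $s$ non-zero entries. The known minimax estimators in
this framework use exhaustive search. We give a polynomial time estimator whose
squared Frobenius risk is $p^{-1}(k_nk_m+n\sqrt m+m\sqrt n)$, up to a factor
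$(n+m)^{o(1)}$, for every fixed $s$. The factors are arbitrary real matrices: no
incoherence, separation or randomness is assumed. For square matrices this yields
the rate $p^{-1}(k_nk_m+n\min\{k_n,k_m,\sqrt n\})$. We match it by a lower bound
for low-degree estimators and, when $p=1$, by a lower bound for all polynomial
time estimators under the planted clique conjecture. The upper bound rests on an
extension of the graph spanner theorem to sparse real vectors.
\end{abstract}

\section{Introduction}
Many matrices met in applications have more structure than their rank reveals.
Klopp, Lu, Tsybakov and Zhou \cite{KLTZ} proposed to describe such structure by
a factorization $\theta^*=XBZ^T$ in which the rows of $X$ and $Z$ are sparse.
This covers several familiar situations.
\begin{itemize}
\item \emph{Clustering.} Each row, and possibly each column, belongs to one of a
number of classes.
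\item \emph{Overlapping groups.} Each row and each column mixes a few classes in
unknown proportions.
\item \emph{Sparse coding.} Each row combines a few elements of an unknown,
possibly overcomplete, dictionary.
\end{itemize}
They found the minimax rates of estimation and completion, up to logarithmic
factors. For an $n\times n$ matrix with $k\times k$ core $B$ and bounded
sparsity, the rate under complete observations is $k^2+n$. Methods that use only
the rank give $nk$.

The estimators of \cite{KLTZ} search over all supports of $X$ and $Z$. This
leaves open how much of the gain from sparsity can be realized by an algorithm.
The question is hardest when rows have two or more non-zero coefficients. Then
no two rows of $\theta^*$ need be close, the factors need not be identifiable,
and the terms that make up a row can cancel to any degree.

In this paper we answer the question for every fixed sparsity. In the example
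above, the best rate in polynomial time is $k^2+n\min\{k,\sqrt n\}$, up to
$n^{o(1)}$ and under the planted clique conjecture. Thus sparsity is of no help
to an algorithm for $k\le n^{1/2}$, it improves on the rank for
$k\gg n^{1/2}$, and the minimax rate itself is attainable for $k\ge n^{3/4}$. We
first construct an adaptive estimator by convex programming and prove an oracle
inequality for it under incomplete observations. We then give the lower bounds.
Finally, we present the property of sparse matrices on which the estimator
relies.

\section{Notation}
\begin{itemize}
\item For a matrix $A$, we write $\|A\|_2$ for the Frobenius norm, $\|A\|$ for
the spectral norm and $\|A\|_\infty$ for the largest absolute entry. Its $i$th
row is $A_{i\cdot}$, and $A_{IJ}$ is the submatrix with rows $I$ and columns $J$.
The identity matrix is $\Id$.
\item A vector is $s$-sparse if it has at most $s$ non-zero coordinates.
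\item We put $[n]=\{1,\dots,n\}$, $a\wedge b=\min(a,b)$, $a_+=\max(a,0)$ and
$d=n+m$.
\item The letters $C,c$ denote positive constants that may change from line to
line. They never depend on the dimensions, on $p$, or on the entries of any
matrix.
\end{itemize}

\section{General model and examples}
We observe the pairs $(E_{ij},Y_{ij})$, where
\begin{equation}\label{model}
Y_{ij}=E_{ij}(\theta^*_{ij}+\xi_{ij}),\qquad i\in[n],\ j\in[m].
\end{equation}
The $E_{ij}$ are Bernoulli variables with known parameter $p\in(0,1]$, and all
the $E_{ij}$ and $\xi_{ij}$ are independent.

\begin{Assumption}\label{noise}
For known $\Q,\sigma>0$, we have $\|\theta^*\|_\infty\le\Q$ and
$\E e^{\lambda\xi_{ij}}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$. The
variances $v_{ij}=\E\xi_{ij}^2$ are known.
\end{Assumption}

For $s\ge1$, $k_n\in[n]$ and $k_m\in[m]$, let $\Theta_s(k_n,k_m)$ be the set of
all products $XBZ^T$ with $X\in\R^{n\times k_n}$, $B\in\R^{k_n\times k_m}$ and
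$Z\in\R^{m\times k_m}$ such that the rows of $X$ and $Z$ are $s$-sparse. Let
\[
\bar\Theta_s(k_n,k_m)=\{\theta\in\Theta_s(k_n,k_m):\ \|\theta\|_\infty\le\Q\}.
\]
This set contains the completion classes of \cite{KLTZ} for all alphabets. We do
not bound the entries of the factors. The main examples are the following.
\begin{itemize}
\item Mixture model: $Z=\Id$, and the rows of $X$ are coordinate vectors.
\item Sparse dictionary learning: $Z=\Id$, and the rows of $B$ form the
dictionary.
\item Bi-clustering: the rows of $X$ and $Z$ are coordinate vectors.
\item Mixed membership: the rows of $X=Z$ are $s$-sparse probability vectors.
\end{itemize}

Most earlier work on computation concerns block models, where $s=1$. Their
minimax rates are due to \cite{GLZ,GLMZ}, and singular value thresholding was
analyzed in \cite{Chatterjee,Xu}. Luo and Gao \cite{LG} proved that low-degree
polynomials cannot improve on thresholding when there are at most $\sqrt n$
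blocks. Another line of work averages over similar rows \cite{ZLZ,SPD}. This
needs every row to have close neighbors, which can fail as soon as $s\ge2$.

Polynomial time guarantees for dictionary learning usually require random or
partly random codes and a full rank or incoherent dictionary
\cite{SWW,AGM,AV}. Bhaskara and Tai \cite{BT} avoid these conditions. They give
an approximate factorization whose size depends polynomially on the accuracy and
on a bound for the coefficients. We know of no published polynomial time
estimator that attains the rate of Theorem~\ref{thm:upper} below for any
$s\ge2$.

\section{An oracle inequality in polynomial time}\label{sec:upper}
We do not estimate the factors. We look for matrices $M,N$ with
$M\theta^*\approx\theta^*$ and $\theta^*N^T\approx\theta^*$, and apply them to
$Y/p$. The idea of writing a row through the other rows is familiar from
subspace clustering \cite{EV} and synthetic controls \cite{ADSS}. Set
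\[
\tau=\frac{\sigma^2+\Q^2}{p},\qquad R=n\sqrt m+m\sqrt n,
\]
and define the convex set of square matrices (of the size given by the context)
\[
\mathcal M(L,K)=\Big\{M:\ \|M\|\le L,\quad \max_i\|M_{i\cdot}\|_1\le L,\quad
\|M\|_2^2\le K\Big\}.
\]
Split the rows into two groups by independent fair coins, and likewise the
columns. Treat each of the resulting non-empty blocks $I\times J$ as follows.

\begin{enumerate}
\item For $i,i'\in I$ with $i\ne i'$, let
\[
\tilde G_{ii'}=p^{-2}\sum_{j\notin J}Y_{ij}Y_{i'j},\qquad
\tilde G_{ii}=p^{-1}\sum_{j\notin J}(Y_{ij}^2-E_{ij}v_{ij}).
\]
Let $\hat G$ be a positive semidefinite matrix closest to $\tilde G$ in
$\|\cdot\|_\infty$.
\item For $L,K\in[d]$, compute
$b(L,K)=\min_{M\in\mathcal M(L,K)}\tr[(\Id-M)\hat G(\Id-M)^T]$.
Compute $b'(L,K)$ in the same way with rows and columns exchanged, that is, for
the columns in $J$ and from the rows outside $I$.
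\item Choose $(L,K,K')\in[d]^3$ minimizing
\[
\mathrm{Cr}(L,K,K')=L^2\big(b(L,K)+b'(L,K')\big)+L^4\tau R+\tau KK'.
\]
Let $\hat M$ and $\hat N$ attain $b(L,K)$ and $b'(L,K')$. Define
$\hat\theta_{IJ}$ by clipping the entries of $p^{-1}\hat MY_{IJ}\hat N^T$ to
$[-\Q,\Q]$.
\end{enumerate}

This takes $O(d^2)$ semidefinite programs. Solving them to additive accuracy
$\tau$ changes only the constants below. The procedure uses none of $s,k_n,k_m$,
and its running time is a fixed polynomial. Our main result is the following.

\begin{Theorem}\label{thm:upper}
Let Assumption \ref{noise} hold. For all $s\ge1$ and $\epsilon>0$ there is
$C=C(s,\epsilon)$ such that
\[
\E\|\hat\theta-\theta^*\|_2^2\le Cd^{\epsilon}\min_{k_n,k_m}\Big\{
\inf_{\theta\in\Theta_s(k_n,k_m)}\|\theta-\theta^*\|_2^2
+\frac{\sigma^2+\Q^2}{p}\big(k_nk_m+n\sqrt m+m\sqrt n\big)\Big\}.
\]
\end{Theorem}

The proof is in Appendix~\ref{app:upper}. No estimator can avoid the term
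$k_nk_m/p$; see Theorem~\ref{thm:lower}(i). So, for $\sigma\asymp\Q$, the
estimator is minimax optimal up to $d^\epsilon$ whenever $k_nk_m\ge R$. For
dictionary learning with $k$ atoms in dimension $m\le n$, the bound is
$\tau(km+n\sqrt m)$. It holds for every dictionary and all codes such that
$\theta^*$ is bounded, and it is minimax optimal for $n\le k\sqrt m$.

For square matrices we combine $\hat\theta$ with the truncated singular value
decomposition. Put
\[
k_*=\min\{k_n,k_m,\sqrt n\},\qquad \psi=n^2\wedge\frac{k_nk_m+nk_*}{p}.
\]

\begin{Corollary}\label{cor:square}
Let Assumption \ref{noise} hold with $n=m$ and $\sigma=\Q=1$. There is a
polynomial time estimator whose risk over $\bar\Theta_s(k_n,k_m)$ is at most
$C(s,\epsilon)\,n^\epsilon\psi$ for all $s\ge1$ and $\epsilon>0$.
\end{Corollary}

\section{Lower bounds}
An estimator has \emph{degree $D$} if each of its entries is a polynomial of
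degree at most $D$ in the observations. Polynomials of polylogarithmic degree
are a standard model for efficient estimators \cite{SW}. To treat all algorithms
we use the planted clique conjecture.

\begin{Assumption}\label{pc}
Fix $\eta\in(0,1/2)$. Every randomized polynomial time test between $G(n,1/2)$
and $G(n,1/2)$ with a clique planted on $\lfloor n^{1/2-\eta}\rfloor$ random
vertices has sum of error probabilities at least $1/2$ for all large $n$.
\end{Assumption}

\begin{Theorem}\label{thm:lower}
Let $\xi_{ij}\sim\mathcal N(0,1)$ and $\Q=1$. Write $\mathcal R(\hat\vartheta)$
for the supremum of $\E_\theta\|\hat\vartheta-\theta\|_2^2$ over
$\theta\in\bar\Theta_1(k_n,k_m)$. There are absolute constants $c,C>0$ such that
the following hold.
\begin{itemize}
\item[(i)] Every estimator satisfies
$\mathcal R(\hat\vartheta)\ge c\,(nm\wedge k_nk_m/p)$.
\item[(ii)] If $n=m$, every estimator of degree $D\ge1$ satisfies
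$\mathcal R(\hat\vartheta)\ge(2D)^{-C}\psi$.
\item[(iii)] Let $n=m$ and $p=1$, and let $k_n,k_m$ be computable in time
polynomial in $n$. Under Assumption \ref{pc}, every randomized polynomial time
estimator satisfies $\mathcal R(\hat\vartheta)\ge n^{-\epsilon}\psi$ for each
$\epsilon>0$ and all large $n$.
\end{itemize}
\end{Theorem}

The proof, in Appendix~\ref{app:lower}, adapts known methods. Part (i) is
standard \cite{GLMZ,KLTZ}. Part (ii) is a version for missing data of the bound
of \cite{LG}, and uses the cumulant method of \cite{SW}. Part (iii) uses the
reduction tools of \cite{MW,BBH}. The lower bounds need only $s=1$. Together
with Corollary~\ref{cor:square}, they show that a model of any fixed sparsity
has the same polynomial time rate as a block model.

\begin{remark}\rm
For $n=m$, $k_n=k_m=k$ and $p=1$, the rates up to $n^{o(1)}$ are as follows. The
minimax rates are those of \cite{KLTZ}.
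\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & minimax & using only the rank & best in polynomial time\\ \hline
$k\le n^{1/2}$ & $n$ & $nk$ & $nk$\\
$n^{1/2}\le k\le n^{3/4}$ & $k^2$ & $nk$ & $n^{3/2}$\\
$n^{3/4}\le k\le n$ & $k^2$ & $nk$ & $k^2$\\ \hline
\end{tabular}
\end{center}
\end{remark}

\begin{remark}\rm
Three cases are not settled here. First, $C(s,\epsilon)$ grows very fast with
$s$, so we obtain nothing for sparsity as large as $\log n$. Second, the
variances $v_{ij}$ are used in $\tilde G_{ii}$. This is not needed in
\cite{KLTZ}, and it excludes Bernoulli observations. Third, we do not claim
computational optimality for very unbalanced dimensions, where other rates are
known to arise in clustering \cite{CV}.
\end{remark}

\section{Short dependencies among sparse vectors}
For the estimator to work, some $M$ must satisfy $MX=X$ and have both
$\|M\|_2^2\approx k_n$ and rows of small $\ell_1$ norm. The first condition
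controls the variance. The second makes the bias estimable from $\hat G$. The
projection on the column space of $X$ meets the first condition, but the only
general bound on the $\ell_1$ norm of a typical row is $\sqrt{k_n}$. Sparsity
allows much better.

\begin{Theorem}\label{thm:dep}
For all $s\ge1$ and $\epsilon>0$ there is $C=C(s,\epsilon)$ with the following
property. Let $x_1,\dots,x_n\in\R^k$ be $s$-sparse. Suppose that no $x_i$ can be
written as $\sum_{j\ne i}c_jx_j$ with $\sum_j|c_j|\le n^\epsilon$. Then
$n\le Cn^\epsilon k$.
\end{Theorem}

\begin{Corollary}\label{cor:smoother}
If $X\in\R^{n\times k}$ has $s$-sparse rows, then $MX=X$ for some
$M\in\mathcal M(L,Lk)$ with $L=C(s,\epsilon)\,n^\epsilon$.
\end{Corollary}

Both are proved in Appendix~\ref{app:dep}. For the edge vectors of a graph,
Theorem~\ref{thm:dep} says that dense graphs have short cycles, which is the
fact behind graph spanners \cite{ADDJS}. In that case
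Corollary~\ref{cor:smoother} is close to the localization of electrical flows
\cite{SRS}. Without sparsity, an $\ell_1$ norm of order $\sqrt{k/\log n}$ can be
necessary \cite{BMV}. A related question on dictionaries for sparse regression
is raised in \cite{KKMR}.

For $s\ge3$ there may be no dependency of small support, so counting cycles does
not help. Our proof is analytic. We pass to a weighted set of rows with good
expansion, in the spirit of expander decompositions \cite{ST}. There we split
every vector $Xu$ into local pieces, and an inequality of Nash type \cite{Nash}
shows that the pieces are not much larger than their sum. The directions in
which cancellation occurs have to be added as new pieces. We bound their number
by the argument used for spaces of harmonic functions \cite{CM,Li}. We make them
evenly spread by rescaling the rows, as in Forster's theorem \cite{Forster}.

\appendix
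\section{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:square}}
\label{app:upper}
The loss never exceeds $4\Q^2nm$. This is at most $4\tau R$ if
$p^2(n\wedge m)<1$, so assume $p^2(n\wedge m)\ge1$. For the same reason we may
assume that $d$ exceeds a constant depending on $(s,\epsilon)$. Let
$\epsilon\le1$. Fix a block, and put $\vartheta=\theta^*_{IJ}$ and
$G=\vartheta\vartheta^T$.

Condition on the split of the rows and fix $i,i'\in I$. Let $V_j$ be the $j$th
summand in $\tilde G_{ii'}$, including the power of $p$, now defined for all
$j\in[m]$. Then $\E V_j=\theta^*_{ij}\theta^*_{i'j}$. Products of sub-Gaussian
variables are sub-exponential, so
$\E|V_j|^r\le r!\,C^r\tau^2(\tau/p)^{r-2}$ for $r\ge2$. Moreover,
\[
\tilde G_{ii'}-G_{ii'}=\sum_{j=1}^m
\big(\mathbf 1\{j\notin J\}V_j-\mathbf 1\{j\in J\}\E V_j\big)
\]
is a sum of independent centered terms with the same moment bounds. Apply
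Bernstein's inequality and use $1/p\le\sqrt m$. With probability at least
$1-d^{-2}$,
$\|\hat G-G\|_\infty\le2\|\tilde G-G\|_\infty\le C\tau\sqrt m\log d$. Then, for
all $L,K$ and $M\in\mathcal M(L,K)$,
\begin{equation}\label{gram}
\Big|\tr[(\Id-M)\hat G(\Id-M)^T]-\|(\Id-M)\vartheta\|_2^2\Big|
\le CL^2\tau R\log d .
\end{equation}
The same holds for the columns. The exceptional events add at most $8\Q^2$ to
the risk.

Given the splits, $\hat G$ and its analogue for columns are independent of
$Y_{IJ}$. The entries of $Y_{IJ}/p$ are independent, with means $\vartheta_{ij}$
and variances at most $\tau$. Also
\[
\vartheta-\hat M\vartheta\hat N^T=(\Id-\hat M)\vartheta
+\hat M\vartheta(\Id-\hat N)^T .
\]
By \eqref{gram}, the conditional risk on the block is therefore at most
\[
2\|(\Id-\hat M)\vartheta\|_2^2+2L^2\|\vartheta(\Id-\hat N)^T\|_2^2+\tau KK'
\le C\log d\cdot\min\mathrm{Cr}.
\]

Now take any $\theta=XBZ^T\in\Theta_s(k_n,k_m)$. Let
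$L=\lceil C(s,\epsilon/5)d^{\epsilon/5}\rceil\le d$, $K=Lk_n\wedge d$ and
$K'=Lk_m\wedge d$. Corollary~\ref{cor:smoother} gives $M\in\mathcal M(L,K)$ with
$M\theta_{IJ}=\theta_{IJ}$; if $K=d$, take $M=\Id$. Hence
$\|(\Id-M)\vartheta\|_2\le2L\|\theta-\theta^*\|_2$. Arguing likewise for the
columns and using \eqref{gram}, we get
\[
\mathrm{Cr}(L,K,K')\le CL^4\big(\|\theta-\theta^*\|_2^2+\tau R\log d\big)
+\tau L^2k_nk_m .
\]
Summing over the four blocks proves Theorem~\ref{thm:upper}.

For Corollary~\ref{cor:square}, let $k=k_n\wedge k_m$. If $\psi=n^2$, use the
zero matrix. Otherwise $pn\ge1$. If $k\ge\sqrt n$, use $\hat\theta$. If
$k<\sqrt n$, use a best rank $k$ approximation of $Y/p$. Its loss is at most
$8k\|W\|^2$, where $W=Y/p-\theta^*$. The moment bound for sums of independent
centered matrices \cite{Tropp} gives
$\E\|W\|^2\le C(\tau n\log d+\log^2d\;\E\|W\|_\infty^2)$. Since
$\E\|W\|_\infty^2\le Cp^{-2}\log d\le Cnp^{-1}\log d$, the corollary follows.
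\qed

\section{Proof of the lower bounds}\label{app:lower}
\subsection{Proof of Theorem \ref{thm:lower}(i)}
Fix $k_n$ classes of $\lfloor n/k_n\rfloor$ rows and $k_m$ classes of
$\lfloor m/k_m\rfloor$ columns. Each block has $a\ge nm/(4k_nk_m)$ entries. Give
it the value $0$ or $\lambda$, where $\lambda^2=1\wedge(pa)^{-1}$, and set the
other entries to zero. Changing one block gives Kullback--Leibler divergence
$pa\lambda^2/2\le1/2$. Assouad's lemma yields the lower bound
$c\,k_nk_ma\lambda^2$. \qed

\subsection{Proof of Theorem \ref{thm:lower}(ii)}
Let $k=\lfloor k_*\rfloor$ and fix $B\in\{\pm1\}^{k\times k}$. Draw independent
uniform signs $\varepsilon_i,\varepsilon'_j$ and labels $z_i,z'_j\in[k]$. Use
the prior
\[
\theta=\lambda x,\qquad x_{ij}=\varepsilon_i\varepsilon'_jB_{z_iz'_j},\qquad
\lambda^2=\frac\delta2\Big(1\wedge\frac{k}{np}\Big),
\]
where $\delta=(2D)^{-C_1}\le1/2$. By (i), it suffices to find $B$ such that
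$\E(f-x_{11})^2\ge1/2$ for every polynomial $f$ of degree $D$. The other entries
follow by symmetry.

The function $\phi(x)=\E[f\mid x]$ is a multilinear polynomial of degree at most
$D$ on $\{\pm1\}^{n\times n}$. For an entry $e$, let $1+\ell_e$ be the
likelihood ratio of its observation under $-x_e$ against $x_e$. Given $x$, the
$\ell_e$ are independent and centered, with variance
$\gamma=p(\exp(4\lambda^2)-1)\le4\delta k/n$. For a set $\alpha$ of entries,
$\E[f\prod_{e\in\alpha}\ell_e\mid x]=\pm2^{|\alpha|}\partial^\alpha\phi(x)$.
The inequalities of Bessel and Jensen give
\[
\E f^2\ge\sum_\alpha(4/\gamma)^{|\alpha|}(\E\,\partial^\alpha\phi)^2 .
\]
Let $\kappa_\alpha$ be the joint cumulant of $x_{11}$ and $(x_e)_{e\in\alpha}$.
The moment--cumulant formula gives
$\E[fx_{11}]=\sum_{|\alpha|\le D}\kappa_\alpha\E\,\partial^\alpha\phi$. Thus
\[
(\E fx_{11})^2\le\Sigma(B)\,\E f^2,\qquad
\Sigma(B)=\sum_{|\alpha|\le D}\kappa_\alpha^2(\delta k/n)^{|\alpha|}.
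\]
It remains to show that $\Sigma(B)\le1/2$ on average over a uniform $B$.

View $\alpha$, with one extra edge $(1,1)$, as a bipartite multigraph with $q$
edges and $v$ vertices. By independence and sign symmetry, $\kappa_\alpha=0$
unless this graph is connected with all degrees even. So we may assume
$q\ge v\ge2$. The cumulant is a combination of products of moments over
partitions of the edges, with coefficients of total absolute value at most
$q^{2q}$. The square of one such product is either zero or the expectation of
$\prod B_{z_iz'_j}$ over a new graph: the disjoint union of two copies of each
part. This graph has $2q$ edges, $v'\le4q$ vertices and $c'$ components. Since
the original graph is connected, $v'-c'\ge2(v-1)$.

Average over $B$. A labeling contributes only if every edge has even
multiplicity after equally labeled vertices on each side are identified. The
quotient then has at most $q$ distinct edges, hence at most $q+c'$ vertices.
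Such labelings have probability at most
$(4q)^{4q}k^{q+c'-v'}\le(4q)^{4q}k^{q+2-2v}$. There are at most
$(2n)^{v-2}q^{2q}$ sets $\alpha$ with given $(q,v)$. Since $k^2\le n$,
\[
\E_B\Sigma(B)\le\sum_{q=2}^{D+1}\sum_{v=2}^q(2q)^{Cq}\delta^{q-1}\,
\frac kn\Big(\frac{k^2}n\Big)^{q-v}\le\frac12
\]
when $C_1$ is large enough. \qed

\subsection{Proof of Theorem \ref{thm:lower}(iii)}
As in \cite{MW}, real inputs are read to finite precision. Let $\epsilon\le1/2$,
$k=\lfloor k_*\rfloor$ and $\ell=\lfloor n^{1/2-\epsilon/4}\rfloor$. By (i), it
suffices to rule out that $\mathcal R(\hat\vartheta)\le n^{1-\epsilon}k_*$ for
infinitely many $n$. We use such an estimator to detect a clique of size $\ell$.

Take the adjacency matrix between two fixed disjoint sets of
$\lfloor n/2\rfloor$ vertices. Let $\mu=1/\log n$ and let $\varphi_\mu$ be the
$\mathcal N(\mu,1)$ density. Replace each one by a draw from $\varphi_\mu$, and
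each zero by a draw from the density proportional to
$(2\varphi_0-\varphi_\mu)_+$. A fair bit becomes $\mathcal N(0,1)$ up to total
variation $\exp(-c\log^2n)$. So, up to total variation $o(1)$, we obtain
$A=\mu\mathbf 1_{S\times S'}+W$ with $W$ standard Gaussian. Without a clique,
$S$ and $S'$ are empty. With a clique, they are uniform given their sizes, and
these sizes lie in $[\ell/3,\ell]$ with probability $1-o(1)$. For a fresh
Gaussian matrix $W'$, the matrices $A_\pm=(A\pm W')/\sqrt2$ are independent
given $S,S'$. Their signal has height $\mu'=\mu/\sqrt2$.

Place $A_+$ in a corner of an $n\times n$ matrix and fill the rest with Gaussian
noise. Add $k-1$ rectangles of height $\mu'$ on pairwise disjoint sets of rows
and of columns that avoid the corner. Draw their side lengths independently from
the law of $(|S|,|S'|)$ under the alternative. They fit because $k\ell=o(n)$.
Permute rows and columns uniformly and apply $\hat\vartheta$. Let $\hat S$ be
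the set of corner entries where the estimate exceeds $\mu'/2$. Declare a clique
if $|\hat S|\le2k\ell^2$ and the sum of $A_-$ over $\hat S$ is at least
$\mu'\ell^2/20$.

With a clique, the mean matrix lies in $\bar\Theta_1(k_n,k_m)$. The expected
number of entries on the wrong side of $\mu'/2$ is at most
$4n^{1-\epsilon}k_*/\mu'^2=o(k\ell^2)$. The $k$ rectangles are exchangeable, so
the expected number of entries of $S\times S'$ missed by $\hat S$ is
$o(\ell^2)$. With probability $1-o(1)$, therefore, $|\hat S|\le2k\ell^2$ and the
sum has conditional mean at least $\mu'\ell^2/10$. Without a clique, its
conditional mean is zero. In both cases its conditional variance is $|\hat S|$,
and $k\ell^2=o(\mu'^2\ell^4)$. Both errors tend to zero, contrary to
Assumption~\ref{pc}. \qed

\section{Proof of Theorem \ref{thm:dep} and Corollary \ref{cor:smoother}}
\label{app:dep}
The three lemmas stated here are proved in Appendix~\ref{app:lemmas}.

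\subsection{Cells and weights}
Assume $n\ge2$ and $\epsilon\le1/2$. Choose maps $h_l:[n]\to[k]$ and
$\alpha_l:[n]\to\R$ such that
$\langle x_j,u\rangle=\sum_{l=1}^s\alpha_l(j)u_{h_l(j)}$ for all $u\in\R^k$. By
the hypothesis and the separation theorem, there are $u^{(i)}\in\R^k$ with
$\langle x_i,u^{(i)}\rangle=1$ and $|\langle x_j,u^{(i)}\rangle|<n^{-\epsilon}$
for $j\ne i$.

We add $s$ small auxiliary coordinates, whose role appears in the proof of
Lemma~\ref{lem:scale}. Let $a_l(j)\in\R^{s+1}$ have coordinate $0$ equal to
$\alpha_l(j)$, coordinate $l$ equal to $\mu$, and all others zero. Write
$|\cdot|$ and a dot for the Euclidean norm and product in $\R^{s+1}$. Fix
$\mu>0$ so small that the functions $g_i(j)=\sum_la_l(j)u^{(i)}_{h_l(j)}$
satisfy
\begin{equation}\label{peak}
1\le|g_i(i)|\le2,\qquad |g_i(j)|\le n^{-\epsilon}\quad(j\ne i).
\end{equation}
No constant below depends on $\mu$.

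From now on $S,T,U,V$ are non-empty subsets of $[s]$. Given $\Omega\subset[n]$,
call $i,j\in\Omega$ \emph{$T$-adjacent} if $h_l(i)=h_l(j)$ for some $l\in T$.
The connected components are the \emph{$T$-cells}. If $S\subset T$, each
$S$-cell lies in a $T$-cell. Given positive weights $w$ on $\Omega$, let $\A_T$
replace a function by its $w$-average on each $T$-cell. When we work on a cell
$Q$, the norms $\|\cdot\|_q$ of functions refer to the probability measure
$w/w(Q)$ on $Q$.

\begin{lemma}\label{lem:nash}
Let $\beta\in(0,1]$. There are $\Omega\subset[n]$ and
$w:\Omega\to[n^{-\beta},1]$ with $w(\Omega)\ge n^{1-\beta}$ and the following
property. For each $q\in(1,\infty)$ there are $C$ and $\kappa\in(0,1)$,
depending only on $(s,\beta,q)$, such that
\[
\|\A_Tg\|_q\le C\|g\|_q^{1-\kappa}\|\A_{S\cup T}\,g\|_q^{\kappa}
\]
on every $U$-cell, for all $S,T\subset U$ and all $g\ge0$ constant on $S$-cells.
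\end{lemma}

We fix these $\Omega$ and $w$, with $\beta=\epsilon/2$.

\subsection{A stable decomposition}
Equip the functions $y:\Omega\to\R^{s+1}$ with the inner product
$\sum_iw_i\,y(i)\cdot y'(i)$. Take a scaling $t\in(0,1]^\Omega$ and thresholds
$\omega_1,\dots,\omega_s\in(0,1]$. Let $\mathcal U_T$ be the span of the
functions $t\,a_l\mathbf 1_Q$, where $l\in T$ and $Q$ is an $\{l\}$-cell. These
functions are linearly independent, so the orthogonal projection $\Pi_T$ on
$\mathcal U_T$ is continuous in $t$. Define recursively
\[
H_T=\sum_{S\subsetneq T}P_S,\qquad P_T=(\Pi_T-H_T/\omega_{|T|})_+,\qquad
F_T=H_T+P_T ,
\]
where the positive part is taken in the spectral sense. In particular,
$P_{\{l\}}=\Pi_{\{l\}}$.

These operators are positive semidefinite, have range in $\mathcal U_T$, and act
separately on each $T$-cell. Since $\lambda+(1-\lambda/\omega)_+\ge\omega$ for
$\lambda\ge0$ and $\omega\in(0,1]$, we have $F_T\succeq\omega_{|T|}\Pi_T$. So
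$F_T$ has range $\mathcal U_T$, and
\begin{equation}\label{gap}
\A_T(y\cdot F_Ty)\le\omega_{|T|}^{-1}\,\A_T|F_Ty|^2 .
\end{equation}

On a $T$-cell $Q$, let $\phi_a$ be an eigenbasis of $P_T$, orthonormal for
$w/w(Q)$, with eigenvalues $\chi_a$. Put $\pi_T=\sum_a\chi_a|\phi_a|^2$. Thus
$\pi_T(i)$ is $w(Q)/w_i$ times the trace of the $i$th diagonal block of $P_T$,
and it is continuous in $t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{flat}
|P_Ty|^2\le\pi_T\,\A_T(y\cdot P_Ty).
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $L\ge2$ and $q\in(1,\infty)$, and let $H$ be $H_U$ or $F_U$. Suppose that
$\pi_S\le L$ and $\omega_{|S|}\ge1/L$ for each summand $P_S$ of $H$. Given $y$,
put
\[
e_S=\A_S(y\cdot F_Sy)\quad(S\subsetneq U),\qquad e_U=\A_U(y\cdot Hy).
\]
Then $|P_Sy|^2\le Le_S$ for each summand. Moreover, on every $U$-cell,
\[
\max_{S\subset U}\|e_S\|_q\le L^{C}\big(\|\,|Hy|^2\|_q+e_U\big),
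\qquad C=C(s,\beta,q).
\]
\end{lemma}

\begin{lemma}\label{lem:scale}
For every $\eta>0$ one can choose $2\le L\le C(s,\beta,\eta)n^\eta$, thresholds
$\omega_r\ge1/L$ and a scaling $t$ such that $\pi_T\le L$ for all $T$ and
$w(\{i:t_i=1\})\ge w(\Omega)/2$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:dep}}
Apply Lemma~\ref{lem:scale}, with $\eta$ to be chosen, and let $q=1/\epsilon$.
Fix $i\in\Omega$ with $t_i=1$. The function $f=t\,g_i$ lies in
$\mathcal U_{[s]}$, so $f=F_{[s]}y$ for some $y$. By \eqref{peak},
$\sum_jw_j|f(j)|^{2q}\le4^q+1$.

Use Lemma~\ref{lem:apriori} with $H=F_{[s]}$ on the $[s]$-cell of $i$. By
\eqref{gap}, $e_{[s]}\le L\|\,|f|^2\|_q$. Hence
$\|e_S\|_q\le L^C\|\,|f|^2\|_q$ for every $S$. The function $e_S$ is constant on
the $S$-cell $Q_S(i)$ of $i$, so
\[
w(Q_S(i))\,e_S(i)^q\le L^{Cq}(4^q+1).
\]
On the other hand, $1\le|f(i)|\le\sum_S\sqrt{Le_S(i)}$, so
$e_S(i)\ge4^{-s}/L$ for some $S$. For this $S$ we get $w(Q_S(i))\le L^{C_2}$,
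where $C_2$ depends on $(s,\epsilon)$ but not on $\eta$.

Thus each $i$ with $t_i=1$ lies, for some $l$, in an $\{l\}$-cell of weight at
most $L^{C_2}$. There are at most $sk$ such cells. Therefore
$n^{1-\epsilon/2}/2\le skL^{C_2}$. Taking $\eta=\epsilon/(2C_2)$ completes the
proof. \qed

\subsection{Proof of Corollary \ref{cor:smoother}}
Let $x_i$ be the rows of $X$ and let $\Lambda=n^{\epsilon/4}$. Call a member of
a set of rows \emph{redundant} if it is a combination of the other members with
$\ell_1$ norm at most $\Lambda$. By Theorem~\ref{thm:dep}, any set has at most
$N=\lceil C\Lambda k\rceil$ members that are not redundant. Let $\nu_i\le1$ be
the minimum of $\sum_jc_j^2$ subject to $x_i=\sum_jc_jx_j$ and
$\sum_j|c_j|\le\Lambda$.

From any $r\ge2N$ rows, select $2N$ uniformly. At least half of the selection is
redundant. So some row $i$, given that it is selected, is redundant with
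probability at least $1/2$. Average its representation over this event. On the
event, any other row is selected with probability at most $4N/r$. The averaged
coefficients thus satisfy $|c_j|\le4\Lambda N/r$, and $\nu_i\le4\Lambda^2N/r$.
It follows that the $r$th largest $\nu_i$ is at most $4\Lambda^2N/r$ for every
$r$. This gives $M$ with $MX=X$, rows of $\ell_1$ norm at most $\Lambda$, and
$\|M\|_2^2\le C\Lambda^3k\log(2n)$. The same holds for every subset of the rows.

Let $\mathcal C$ be the compact convex set of all $M$ with these three
properties, with the last bound relaxed to $C\Lambda^3k\log^2(2n)$. Given a
probability vector $b$ on $[n]$, split the rows into $O(\log 2n)$ groups on
which $b_i+1/n$ varies by a factor at most two. Treating the groups separately
gives a block diagonal $M\in\mathcal C$ with
\[
\sum_{i,j}b_j|M_{ij}|\le2\Lambda\sum_i(b_i+1/n)=4\Lambda .
\]
By the minimax theorem, some $M\in\mathcal C$ has all columns of $\ell_1$ norm
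at most $4\Lambda$. The Schur test gives $\|M\|\le2\Lambda$. \qed

\section{Proofs of the lemmas}\label{app:lemmas}
\subsection{Proof of Lemma \ref{lem:nash}}
\emph{Step 1: the weights.} Let $\delta=\beta/(2^s-1)$, $\gamma=\delta/4$ and
$\varphi(x)=x(1-\log x)$. Choose a non-empty $\Omega$ and $w\ge0$ maximizing
\[
\Phi(\Omega,w)=\sum_{i\in\Omega}\varphi(w_i)
+\delta\sum_T\ \sum_{T\text{-cells }Q}\varphi(w(Q)).
\]
For any fixed $\Omega$, the maximizing $w$ is positive because
$\varphi'(0+)=\infty$. It therefore satisfies
\begin{equation}\label{stat}
\log w_i+\delta\sum_T\log w(Q_T(i))=0 .
\end{equation}
Since $w(Q_T(i))\ge w_i$, this forces $w_i\le1$. Then $w(Q_T(i))\le n$ forces
$w_i\ge n^{-\beta}$. By \eqref{stat}, the maximum equals $(1+\beta)w(\Omega)$.
Comparison with $\Omega=[n]$ shows that the optimal pair has
$w(\Omega)\ge n^{1-\beta}$.

\smallskip\noindent
\emph{Step 2: expansion.} Let $Q$ be a $V$-cell, $\nu=w/w(Q)$ and
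$\emptyset\ne F\subset Q$. Let $N\supset F$ be the set of points $V$-adjacent to
a point of $F$. We claim that
\begin{equation}\label{expand}
\nu(N)\ge\tfrac12\,\nu(F)^{1-\gamma}.
\end{equation}
We may assume $\nu(N)<1/2$. Put $\rho=\nu(F)$. Delete $N\setminus F$ from
$\Omega$ and multiply the weights on $F$ by $\rho^{-\gamma}$. Call the new
weights $w'$, and let $a=w'(F)=\rho^{1-\gamma}w(Q)$.

First evaluate $\Phi$ at $w'$ with the old cells. We have
\[
\varphi(x')=\varphi(x)-(x'-x)\log x-\Delta(x',x),\qquad
\Delta(x',x)=x'\log(x'/x)-x'+x .
\]
The linear terms cancel by \eqref{stat}. By the log-sum inequality, $\Phi$
decreases by at most $(1+\beta)\Delta_0\le2\Delta_0$, where
\[
\Delta_0=\sum_i\Delta(w_i',w_i)=w(N)-a+\gamma a\log(1/\rho).
\]
Now pass to the new cells, which refine the old ones. Refining never decreases
$\Phi$, because $\varphi$ is subadditive. Moreover, $F$ is now separated from
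$Q\setminus N$, which has weight at least $w(Q)/2$. This split gains at least
$\delta a\log(w(Q)/(2a))$. By maximality the gain is at most $2\Delta_0$, so
\[
w(N)\ge a\Big[1-\frac\delta2\log2
+\Big(\frac\delta2(1-\gamma)-\gamma\Big)\log\frac1\rho\Big]\ge\frac a2 .
\]
This is \eqref{expand}.

\smallskip\noindent
\emph{Step 3: the inequality.} Work first on one $(S\cup T)$-cell. Let $A$ be a
union of $S$-cells and $A'$ a union of $T$-cells, of measures $a$ and $a'$.
Every point $(S\cup T)$-adjacent to $A\cap A'$ lies in $A\cup A'$. So
\eqref{expand} gives $\nu(A\cap A')\le16\max(a,a')^{1+\gamma}$. Trivially also
$\nu(A\cap A')\le\min(a,a')$.

Let $q'$ be conjugate to $q$ and put $b=\frac12\min(1/q,1/q')$,
$\alpha=1/q+\gamma b/2$ and $\alpha'=1/q'+\gamma b/2$. Then
$\alpha,\alpha'\le1-b$ and $\alpha+\alpha'=1+\gamma b$. Hence
\[
\nu(A\cap A')\le16\min(a,a')^{1-b}\max(a,a')^{(1+\gamma)b}
\le16\,a^\alpha(a')^{\alpha'}.
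\]
Fix $r\in(1/\alpha,q)$ and let $g'\ge0$ be constant on $T$-cells. Integrate over
level sets and use Markov's inequality, with $r\alpha>1$ and $q'\alpha'>1$:
\[
\int gg'\,d\nu\le16\int_0^\infty\nu(g>x)^\alpha dx
\int_0^\infty\nu(g'>x)^{\alpha'}dx\le C\|g\|_r\|g'\|_{q'} .
\]
By duality and interpolation,
$\|\A_Tg\|_q\le C\|g\|_r\le C\|g\|_q^{1-\kappa}\|g\|_1^\kappa$, where
$1/r=(1-\kappa)/q+\kappa$. Raise this to the power $q$, average over the
$(S\cup T)$-cells of a $U$-cell, and apply H\"older's inequality. \qed

\subsection{Proof of Lemma \ref{lem:apriori}}
The first claim follows from \eqref{flat}. Positivity of the operators also
gives
\begin{equation}\label{mono}
\A_Ve_S\le e_V\qquad(S\subset V\subset U).
\end{equation}
For $T\subsetneq U$ we have $F_Ty=Hy-\sum_{S\not\subset T}P_Sy$, where the sum
runs over summands of $H$. So \eqref{gap} gives
\[
e_T\le2^sL\Big(\A_T|Hy|^2+L\sum_{S\not\subset T}\A_Te_S\Big).
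\]
By Lemma~\ref{lem:nash} and \eqref{mono},
$\|\A_Te_S\|_q\le C\|e_S\|_q^{1-\kappa}\|e_{S\cup T}\|_q^\kappa$. Here
$|S\cup T|>|T|$.

Let $b_r$ be the maximum of $\|\,|Hy|^2\|_q$ and of all $\|e_V\|_q$ with
$V\subset U$ and $|V|\ge r$. This sequence is non-increasing, and we have shown
\[
b_r\le CL^2\,b_1^{1-\kappa}b_{r+1}^\kappa\qquad(1\le r<|U|).
\]
If $b_1>0$, this reads $b_{r+1}/b_1\ge(b_r/(CL^2b_1))^{1/\kappa}$. At most $s$
iterations give $b_1\le L^Cb_{|U|}$, as required. \qed

\subsection{Proof of Lemma \ref{lem:scale}}
\emph{Step 1: parameters.} Put $\rho_1=\omega_1=1$, $\Gamma_1=2^{s+1}$ and
$L_1=2\Gamma_1$. Let $r\ge2$ and $\eta_r\in(0,1/2)$, and suppose that the
parameters of lower index have been defined. Consider $U$ with $|U|=r$ and a
scaling for which $\pi_S\le L_{r-1}$ for all $S\subsetneq U$. On a $U$-cell, set
\[
G_y=\sum_{S\subsetneq U}|P_Sy|^2,\qquad e(y)=\A_U(y\cdot H_Uy).
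\]
There is $A_r=L_{r-1}^C$, with $C=C(s,\beta,\eta_r)\ge1$, such that
\begin{equation}\label{two}
e(y)\le A_r\|G_y\|_1,\qquad
\|G_y\|_q\le A_r\big(\|\,|H_Uy|^2\|_q+e(y)\big)
\quad\text{for }q\in\Big\{\frac1{\eta_r},\frac1{1-\eta_r}\Big\}.
\end{equation}
The first inequality follows from $H_U\preceq\sum_{S\subsetneq U}F_S$ and
\eqref{gap}. The second is Lemma~\ref{lem:apriori}. Define
\[
\rho_r=(2A_r^2)^{-1/\eta_r},\quad \Gamma_r=\frac{2^{s+1}}{\rho_r},\quad
D_r=2^s(s+1)A_r^2n^{2\eta_r},\quad \omega_r=\frac1{2D_r\Gamma_r},\quad
L_r=4D_r\Gamma_r .
\]
These numbers do not depend on $t$. They satisfy $\omega_r\ge1/L_r$ and
$L_{r-1}\le L_r\le L_{r-1}^{C(s,\beta,\eta_r)}n^{2\eta_r}$. Choosing
$\eta_s,\eta_{s-1},\dots,\eta_2$ small enough, in this order, ensures that
$L:=L_s\le Cn^\eta$.

Say that \emph{level $r$ is flat} if $\pi_T\le\Gamma_r(1+\A_T\pi_T)$ for all $T$
with $|T|=r$. Say that a point is \emph{$T$-saturated} if
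$\pi_T\ge\Gamma_{|T|}(1+\A_T\pi_T)$ there. By Markov's inequality,
\begin{equation}\label{sat}
\text{the $T$-saturated points have relative weight at most $1/\Gamma_{|T|}$ in
each $T$-cell.}
\end{equation}
We will also use that each point has relative weight at least $n^{-2}$ in each
of its cells.

\smallskip\noindent
\emph{Step 2: if levels $1,\dots,r$ are flat, then $\pi_U\le L_r$ for
$|U|\le r$.} For $r=1$ this holds because $\A_U\pi_U=1$. Let $|U|=r\ge2$. By
induction, \eqref{two} holds. On a $U$-cell, let $\phi_a$ be an orthonormal
eigenbasis of $H_U$ in $\mathcal U_U$. Its eigenvalues $\lambda_a$ are positive,
since $H_U\succeq\sum_{l\in U}\Pi_{\{l\}}$. Let
$\chi_a=(1-\lambda_a/\omega_r)_+$ and $D=\sum_a\chi_a=\A_U\pi_U$.

Put $y_a=(\chi_a/\lambda_a)^{1/2}\phi_a$. If $y=\sum_ac_ay_a$ with
$\sum_ac_a^2=1$, then $e(y)\le1$ and
\[
|H_Uy|^2\le\sum_a\chi_a\lambda_a|\phi_a|^2\le\omega_r\pi_U
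\le\omega_r\Gamma_r(1+D).
\]
So \eqref{two} with $q=1/\eta_r$ gives
$G_y(i)\le n^{2\eta_r}A_r(1+\omega_r\Gamma_r(1+D))$ at every point $i$. As a
quadratic form in $c$, $G_y(i)$ has rank at most $2^s(s+1)$ and trace
$\sum_aG_{y_a}(i)$. Therefore
\[
D=\sum_ae(y_a)\le A_r\Big\|\sum_aG_{y_a}\Big\|_1
\le D_r\big(1+\omega_r\Gamma_r(1+D)\big)=D_r+\frac{1+D}2 .
\]
Thus $1+D\le4D_r$ and $\pi_U\le L_r$.

\smallskip\noindent
\emph{Step 3: functions with small support.} Suppose that \eqref{two} holds and
that, on a $U$-cell, $G_y$ vanishes outside a set of relative weight at most
$\rho_r$. H\"older's inequality with $q=1/(1-\eta_r)$ gives
\[
e(y)\le A_r\rho_r^{\eta_r}\|G_y\|_q
\le\tfrac12\big(n^{2\eta_r}\|\,|H_Uy|^2\|_1+e(y)\big).
\]
If such a $y$ is an eigenfunction of $H_U$ on the cell, with eigenvalue
$\lambda>0$, it follows that $\lambda\ge n^{-2\eta_r}\ge\omega_r$.

\smallskip\noindent
\emph{Step 4: a fixed point.} Let $\zeta\in(0,1)$. For $t\in[\zeta,1]^\Omega$,
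let $t_{\min}=\min_it_i$ and
\[
z_r=1\wedge(t_{\min}/\zeta-r)_+,\qquad
\Psi_i(t)=\max_T\frac{z_{|T|}\,\pi_T(i)}{\Gamma_{|T|}(1+\A_T\pi_T(i))}.
\]
Note that $z_r>0$ implies $z_1=\dots=z_{r-1}=1$. Consider the map that replaces
each $t_i$ by $t_i+1-\Psi_i(t)$, clipped to $[\zeta,1]$. It is continuous, so it
has a fixed point by Brouwer's theorem. At this point $t_{\min}>\zeta$, since
otherwise $\Psi=0$ and the image would be identically one. Consequently
\begin{equation}\label{fix}
\Psi_i(t)\le1\ \text{ for all }i,\qquad \Psi_i(t)=1\ \text{ if }t_i<1 .
\end{equation}
Suppose that $z_s=1$ at the fixed point for some $\zeta$. Then all levels are
flat, so $\pi_T\le L$ by Step~2. Each point with $t_i<1$ is saturated for some
$T$. By \eqref{sat}, these points have weight at most $w(\Omega)/2$. This proves
the lemma in that case.

\smallskip\noindent
\emph{Step 5: the other case is impossible.} Suppose that
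$t_{\min}<(s+1)\zeta$ for every $\zeta$. Let $\zeta\to0$ along a sequence on
which all $\Pi_T$ and $z_r$ converge, and $t_i/t_{\min}\to t_i^*\in[1,\infty]$
for each $i$. Then $H_T$, $P_T$ and $\pi_T$ converge as well. From now on these
symbols denote the limits. Let
\[
\mathcal E=\{i:\ t_i^*<\infty\}\ne\emptyset .
\]
On $\mathcal E$ we have $t_i\to0$. By \eqref{fix}, each $i\in\mathcal E$ is
$T$-saturated in the limit for some $T$ with $z_{|T|}>0$.

Let $\mathcal W_l$ be the span of the functions $t^*a_l\mathbf 1_Q$ over the
$\{l\}$-cells $Q\subset\mathcal E$. It lies in the range of $\Pi_T$ whenever
$l\in T$. Conversely, any $f$ in the range of $\Pi_T$ is a limit of functions
$\sum_{l\in T}\sum_Qc_{l,Q}\,t\,a_l\mathbf 1_Q$. Coordinate $l$ of such a
function at $i\in Q$ is $\mu c_{l,Q}t_i$. Hence $|c_{l,Q}|\max_{i\in Q}t_i$
stays bounded. So $c_{l,Q}t_{\min}$ is bounded, and it tends to zero unless
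$Q\subset\mathcal E$. This shows that
\begin{equation}\label{limit}
\mathbf 1_{\mathcal E}f\in\sum_{l\in T}\mathcal W_l .
\end{equation}
In particular, multiplication by $\mathbf 1_{\mathcal E}$ preserves the range of
every $\Pi_T$. It therefore commutes with all $\Pi_T$, $H_T$ and $P_T$.

Let $z_{|T|}>0$, and let $Q$ be a $T$-cell with
$w(\mathcal E\cap Q)<\rho_{|T|}w(Q)$. We claim that $\pi_T=0$ on
$\mathcal E\cap Q$. It suffices to show that $P_T$ vanishes on the space
$\mathcal W$ of functions in the range of $\Pi_T$ that are supported on
$\mathcal E\cap Q$.

If $|T|=1$, then $Q\not\subset\mathcal E$, so $\mathcal W=\{0\}$ by
\eqref{limit}. Let $|T|\ge2$. The lower levels are eventually flat along the
sequence. By Step~2, \eqref{two} holds with $U=T$, and it passes to the limit.
The space $\mathcal W$ is invariant under $H_T$. On it $H_T$ is positive
definite, by \eqref{limit} and $H_T\succeq\sum_{l\in T}\Pi_{\{l\}}$. For
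$y\in\mathcal W$, the function $G_y$ is supported on $\mathcal E\cap Q$. By
Step~3, all eigenvalues of $H_T$ on $\mathcal W$ are at least $\omega_{|T|}$. So
$P_T=0$ on $\mathcal W$, which proves the claim.

Thus, when $z_{|T|}>0$, the $T$-saturated points of $\mathcal E$ lie in
$T$-cells $Q$ with $w(Q)\le w(\mathcal E\cap Q)/\rho_{|T|}$. By \eqref{sat},
their total weight is at most
$w(\mathcal E)/(\rho_{|T|}\Gamma_{|T|})=2^{-s-1}w(\mathcal E)$. Summing over $T$
gives $w(\mathcal E)\le w(\mathcal E)/2$, a contradiction. \qed

\end{document}
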